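\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\mypar}[1]{\smallskip\noindent{\sffamily\bfseries #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde O}
\newcommand{\f}{Fr\'echet\xspace}

\title{\sffamily\bfseries A Near-Linear $2^{(1/\eps)^{O(\log 1/\eps)}}$-approximation\\ for the Continuous \f Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Computing the \f distance between two polylines with $m\le n$ vertices in $\R^d$ is believed to require nearly quadratic time, and so is approximating it within a factor below $3$.
Van der Horst, van Kreveld, Ophelders and Speckmann (SODA, 2023) obtained an $O(\alpha)$-approximation in $O((n+mn/\alpha)\log^3 n)$ time.
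Huang, Wang and Zhang (2026) recently reached a constant factor in $O(n^{1+\eps})$ time, where the constant is $\exp(\exp(O(\frac1\eps\log\frac1\eps)))$.
We give a deterministic algorithm that runs in $O(n\log^2 n+m^{1+\eps})$ time and has approximation factor $\exp(\exp(O(\log^2\frac1\eps)))$, for any fixed $\eps$ and $d$.
Its decision procedure also works for the discrete \f distance in any metric space.
In that setting we prove that the factor has to grow as $\eps$ decreases: a $c$-approximation needs $n^{1+\Omega(1/c^2)}$ distance evaluations.
\end{abstract}

\section{Introduction}

Trajectories, time series and outlines of shapes are commonly modeled as curves, and many tasks on such data need a measure of how much two curves differ.
The \f distance is the smallest distance that two points can maintain while they traverse the curves from start to end without backtracking.
Unlike measures that view a curve as a set, it is sensitive to the order in which places are visited.

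Alt and Godau~\cite{AG} compute the continuous \f distance between curves with $m\le n$ vertices in $O(mn\log mn)$ time, and Eiter and Mannila~\cite{EM} compute the discrete version in $O(mn)$ time.
Later work saves only logarithmic factors~\cite{CH,ChanHair}.
Bringmann~\cite{Bri} showed by a reduction from Orthogonal Vectors that a strongly subquadratic algorithm is unlikely to exist.
Buchin, Ophelders and Speckmann~\cite{BOS} extended this to all approximation factors below $3$.

The first strongly subquadratic algorithms for arbitrary curves had polynomial approximation factors.
For the discrete distance these are due to Bringmann and Mulzer~\cite{BM} and to Chan and Rahmati~\cite{CR}.
For the continuous distance, Colombe and Fox~\cite{CF} gave an $O(\alpha)$-approximation in $O((n^3/\alpha^2)\log n)$ time for $\alpha\in[\sqrt n,n]$.
Van der Horst, van Kreveld, Ophelders and Speckmann~\cite{HKOS} lowered the time to $O((n+mn/\alpha)\log^3 n)$ for all $\alpha\in[1,n]$; see also~\cite{HKOS2}.

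Cheng, Huang and Zhang~\cite{CHZ} were the first to reach a constant factor, namely $7+\eta$ for any $\eta>0$, in $\tO(nm^{0.99})$ time.
Liu and Wang~\cite{LW} reduced the factor to $5+\eta$, and van der Horst and Ophelders~\cite{HO} reduced it to $3+\eta$, in $\tO(nm^{2/3})$ time.
Blank~\cite{Blank} obtains the factor $3+\eta$ in $\tO(n+m^2)$ time.
For the discrete distance, Katz~\cite{Katz} obtains the factor $2^{O(1/\gamma)}$ in $\tO(n^{3/2+\gamma})$ time.
The best previous result for near-linear time is that of Huang, Wang and Zhang~\cite{HWZ}.
Their algorithm takes $O(n^{1+\eps})$ time and has approximation factor $\exp(\exp(O(\frac1\eps\log\frac1\eps)))$.

\mypar{Results.}
We reduce the top exponent in the factor of Huang, Wang and Zhang from $\frac1\eps\log\frac1\eps$ to $\log^2\frac1\eps$.
For every fixed $\eps\in(0,\frac12]$ and $d$, we approximate the continuous \f distance within a factor
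\[
 \exp\bigl(\exp(O(\log^2 \tfrac1\eps))\bigr)=2^{(1/\eps)^{O(\log 1/\eps)}}
\]
in $O(n\log^2 n+m^{1+\eps})$ time (Theorem~\ref{thm:main}).
The factor does not depend on $d$.

Ideally, one absolute constant would suffice for all $\eps$.
We show that this is impossible for algorithms that only evaluate distances between vertices, as the discrete version of ours does (Theorem~\ref{thm:discrete}).
In a general metric space, $O(n^{1+\eps})$ evaluations allow no factor better than $\Omega(1/\sqrt\eps)$ (Theorem~\ref{thm:lower}).
We do not close the wide gap between the two bounds, and the lower bound does not apply to algorithms that exploit the geometry of $\R^d$.
If $\tO(nm^{2/3})$ time is available, the factor in~\cite{HO} remains far better than ours.

Several of our ingredients are known.
Replacing part of a curve by a nearby surrogate goes back to~\cite{CHZ}, and distinguishing blocks with few and with many matches comes from work on edit distance~\cite{CDGKS}.
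Surrogates are found by recursive approximate queries in~\cite{HWZ,Katz}.
Our summaries are a discretized form of the reachability structure of~\cite{AG}, variants of which appear in~\cite{HO,HWZ}.
Degree thresholds whose exponents grow geometrically are familiar from near-additive spanners~\cite{EP}.
Our contribution is a way to draw all surrogates from one small dictionary, built online, so that the recursion has depth only $O(\log\frac1\eps)$.

Sections~\ref{sub:prelim} and~\ref{sub:outline} fix notation and sketch the approach.
Section~\ref{sec:algorithm} gives the algorithm and its analysis, using two subroutines that we develop in Sections~\ref{sec:covers} and~\ref{sec:trace}.
Section~\ref{sec:metric} treats metric spaces.

\subsection{Preliminaries}\label{sub:prelim}

\mypar{Polygonal curves.}
A \emph{curve} with $|X|\ge1$ edges is a map $X\colon[0,|X|]\to\R^d$ that is affine between consecutive integers.
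Edges may have length zero.
We write $X[s,t]$ for the restriction to $[s,t]$, where $s\le t$ are real.
Distances are Euclidean, and we work on a real RAM with the floor function.
Constants in running times may depend on $d$ and $\eps$, and $\tO$ hides polylogarithmic factors.

\mypar{\f distance.}
A \emph{matching} between $Y[y,y']$ and $X[x,x']$ is a continuous path from $(y,x)$ to $(y',x')$ that is non-decreasing in both coordinates.
It is a \emph{$\rho$-matching} if $\|Y(u)-X(v)\|\le\rho$ for all its points $(u,v)$.
The \emph{\f distance} $d_F$ is the least $\rho$ for which a $\rho$-matching exists.
It satisfies the triangle inequality, and $\rho$-matchings can be cut and concatenated.
Whether $d_F(Y,X)\le\rho$ can be decided in $O(|Y||X|)$ time~\cite{AG}.

\mypar{Blocks and windows.}
We fix a constant integer $k\ge1$ and an integer $\beta\ge9$, and set $N=\beta^k$.
Let $L=\beta^j$ with $0\le j\le k$, and let $X$ be a curve with $|X|\le N$.
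A \emph{block} of \emph{level} $j$ is a subcurve $X[zL,(z+1)L]$ with $z$ an integer.
For $j\ge1$ it consists of $\beta$ blocks of level $j-1$, its \emph{children}.
A \emph{window} of level $j$ is an interval $[zL,(z+8)L]\cap[0,|X|]$ with $z$ an integer and $0\le zL\le|X|$.
The \emph{window of $s$} is the one with $z=\lfloor s/L\rfloor$.
It contains $[s,s+7L]\cap[0,|X|]$.

The \emph{decomposition} of $X[s,t]$ consists of the maximal blocks that it contains, together with the \emph{stubs} $X[s,\lceil s\rceil]$ and $X[\lfloor t\rfloor,t]$.
If $[s,t]$ contains no integer, then $X[s,t]$ is a single stub.
For a maximal block $Z$, the aligned interval of length $\beta|Z|$ around $Z$ is not contained in $[s,t]$.
This gives the following.

\begin{observation}\label{obs:decomp}
Each block $Z$ in the decomposition of $X[s,t]$ lies in $[s,s+\beta|Z|]$ or in $[t-\beta|Z|,t]$.
In particular, there are at most $2\beta$ such blocks per level.
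\end{observation}

\mypar{Ports.}
We cut every edge into the least number of equal parts of Euclidean length at most~$1$.
The parameters of the vertices and cut points are the \emph{ports} of the curve.
We never list all ports.
For $\rho\ge1$, an edge has $O(\rho)$ ports within distance $\rho$ of a given point, and these can be listed in $O(\rho)$ time.
Let $s^-$ be the last port that is at most $s$.
Then $s$ and $s^-$ have the same window at every level, and
\begin{equation}\label{eq:round}
 d_F(X[s,t],X[s^-,t^-])\le1 .
\end{equation}
A pair of ports $s\le t$ of $X$ is a \emph{$\rho$-occurrence} of a curve $Y$ if $d_F(Y,X[s,t])\le\rho$.

\subsection{Algorithmic outline}\label{sub:outline}

Let $P$ and $Q$ be the input curves, with $m$ and $n$ vertices.
We solve the approximate decision problem, scaled so that its parameter is $1$.
We first simplify $Q$, so that a block of $P$ can only be matched to a part of $Q$ that fits in a window of the same level.
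Our basic task is to summarize the occurrences of a block in a window.
We do so by sweeping over the children of the block and combining their summaries.
Done for all pairs of a block and a window, this takes quadratic time.

A block that occurs in only a few windows is a bottleneck for the sweep, since the blocks after it need to be examined only near those windows.
We therefore count the windows in which each block has been found.
When the count reaches roughly $D^2$, for a parameter $D$, we stop sweeping this block.
We \emph{cover} it by a few pieces taken from a \emph{dictionary} of curves.
A block found in many windows can share its pieces with the blocks that are later found in the same places.
As a result, the dictionary is smaller than the input by a factor of about $D$ (Section~\ref{sec:covers}).

It remains to compare the dictionary with $Q$.
This is an instance of the same problem with the roles exchanged: we now cut $Q$ into blocks and the dictionary into windows (Section~\ref{sec:trace}).
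After two such exchanges, both sides have shrunk by a factor of about $D$.
On smaller curves we can afford a larger $D$.
Curves of size $N/\beta^x$ allow $D\approx\beta^{x/2}$ at no extra cost, and then shrink to size about $N/\beta^{3x/2}$.
After $O(\log k)$ exchanges the size is at most $\sqrt N$, and we can afford to examine all pairs.

Each exchange multiplies the running time by $\beta^{O(1)}$ and raises the approximation factor to the power $O(k)$.
The total time is thus $N^{1+O(\log k)/k}$ and the factor is $\exp(k^{O(\log k)})$.

\section{The algorithm}\label{sec:algorithm}

\subsection{Slow matchings and summaries}

We first make precise how simplification limits the part of a curve that a block can be matched to.

\begin{definition}[Slow matching]
A matching of $Y$ with a subcurve of $X$ is \emph{slow} if $x'-x\le2(y'-y)+5$ whenever $(y,x)$ precedes $(y',x')$ on it.
\end{definition}

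Parts of slow matchings are slow.
If a block $Y$ has a slow matching with $X[s,t]$, then $t-s\le7|Y|$, so $[s,t]$ lies in the window of $s$ at the level of $Y$.
The next lemma uses the greedy simplification of Agarwal, Har-Peled, Mustafa and Wang~\cite{AHMW}.

\begin{lemma}\label{lem:simplify}
Given a curve $W$ and $\rho>0$, we can compute in $O(|W|\log 2|W|)$ time a curve $W^*$ with $|W^*|\le|W|$ and a continuous non-decreasing surjection $\phi\colon[0,|W|]\to[0,|W^*|]$, which can be evaluated in constant time, such that:
\begin{enumerate}
\item[(a)] $\|W(w)-W^*(\phi(w))\|\le4\rho$ for all $w$, and
\item[(b)] if $d_F(Y,W[u,v])\le\rho$, then $Y$ has a slow $5\rho$-matching with $W^*[\phi(u),\phi(v)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a subcurve \emph{straight} if its \f distance to the segment between its endpoints is at most $2\rho$.
This can be tested in linear time.
Set $w_0=0$.
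Given $w_l<|W|$, use exponential and then binary search to find an integer $w_{l+1}>w_l$ such that $W[w_l,w_{l+1}]$ is straight and either $w_{l+1}=|W|$ or $W[w_l,w_{l+1}+1]$ is not straight.
The vertices of $W^*$ are the points $W(w_l)$.

We map $[w_l,w_{l+1}]$ onto $[l,l+1]$ as follows.
Let $\pi(w)$ be the point nearest to $W(w)$ on the corresponding edge of $W^*$.
Let $W^*(\phi(w))$ be the last point on this edge among all $\pi(w')$ with $w_l\le w'\le w$.
If the edge has length zero, let $\phi$ be linear instead.
We store $\phi$ at the vertices of $W$, which allows evaluation in constant time.
Let $\mu(w)$ be a point matched to $W(w)$ by a fixed $2\rho$-matching with the edge.
Then $\mu$ is monotone and $\|\pi(w)-\mu(w)\|\le2\rho$.
Hence $W^*(\phi(w))$ is within $2\rho$ of $\mu(w)$, which proves~(a).

For (b), apply $\phi$ to the second coordinate of a $\rho$-matching.
By (a), this gives a $5\rho$-matching.
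A curve within distance $\rho$ of any segment is straight, and so are all its subcurves.
Hence, if $W[w_l,w_{l+2}]$ is matched to an interval of $Y$, this interval has an integer in its interior.
Let $(y,x)$ precede $(y',x')$ on the new matching.
At least $x'-x-2$ edges of $W^*$ lie strictly between $x$ and $x'$.
They form at least $(x'-x-3)/2$ disjoint consecutive pairs, and each pair accounts for a different integer in $[y,y']$.
Thus $(x'-x-3)/2\le y'-y+1$, and the matching is slow.
\end{proof}

A window can contain quadratically many occurrences of a block, so we store them implicitly.
A \emph{summary} consists of two sets $A$ and $B$ of ports and an interval $I_t$ for every $t\in B$.
It \emph{contains} the pairs $(s,t)$ with $t\in B$ and $s\in A\cap I_t$.
Using a segment tree over $A$, we can represent a summary by a directed graph of size $\tO(|A|+|B|)$ in which $s$ reaches $t$ exactly when the summary contains $(s,t)$.
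We combine summaries by joining these graphs and applying the following lemma.

\begin{lemma}\label{lem:summary}
Let $G$ be a directed graph with a set of entrances and a set of exits, each labeled by distinct ports of $X$.
Suppose that $(s,t)$ is a $\rho$-occurrence of $Y$ whenever entrance $s$ reaches exit $t$.
In $\tO(|G|)$ time we can compute a summary that contains all these pairs and contains only $\rho$-occurrences of $Y$.
\end{lemma}
\begin{proof}
Let $A$ be the entrances that reach an exit, and let $B$ be the exits reached from an entrance.
Let $I_t=[s_1,s_2]$, where $s_1$ and $s_2$ are the first and last entrances that reach $t$.
We find $A$ by a backward search.
We find all intervals by searching from the entrances in increasing and in decreasing order, skipping visited nodes.

Let $s\in A\cap I_t$, and let $s$ reach $t'$.
If $t'\ge t$, a $\rho$-matching for $(s,t')$ meets one for $(s_2,t)$, as $s\le s_2$.
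If $t'\le t$, it meets one for $(s_1,t)$.
Switching at the meeting point gives a $\rho$-matching for $(s,t)$.
\end{proof}

All error bounds $\rho$ below are constants.
The ports in $A$ and $B$ lie within distance $\rho$ of an endpoint of $Y$, so a summary for a window of level $j$ has size $O(\beta^j)$.

\subsection{The oracles}

\begin{definition}[Oracle]
An \emph{oracle} has a \emph{threshold} $\theta\ge1$ and two sets of curves, its \emph{patterns} and its \emph{texts}, to which curves may be added over time.
A \emph{query} consists of a block $Y$ of a pattern and a window $J$ of a text $X$, both of the same level.
The \emph{weight} of the query is $|Y|$.
The oracle has \emph{ratio} $C$ if it answers with a summary on the ports in $J$ that has the following properties:
\begin{enumerate}
\item (complete) If $[s,t]\subseteq J$ and $Y$ has a slow $\theta$-matching with $X[s,t]$, then the summary contains $(s^-,t^-)$.
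\item (sound) The summary contains only $C\theta$-occurrences of $Y$.
\end{enumerate}
\end{definition}

Every oracle has a \emph{depth} $i$.
Define
\[
 x_0=x_1=0,\qquad x_{i+2}=x_i+\lfloor x_i/2\rfloor+1,\qquad a_i=\beta^{k-x_i},\qquad D_i=\beta^{\lfloor x_i/2\rfloor+2}.
\]
The sequence $x_i$ is non-decreasing and satisfies $x_{i+2}+1\ge\frac32(x_i+1)$.
The largest depth $h$ is the least index with $x_h\ge k/2$.
We have
\begin{equation}\label{eq:param}
 h\le2\lceil\log_{3/2}(k+1)\rceil,\qquad a_iD_i^2\le\beta^4N,\qquad 4a_i/D_i\le a_{i+2},\qquad a_ha_{h+1}\le N .
\end{equation}
An oracle of depth $i$ has patterns with at most $a_i$ edges in total and texts with at most $a_{i+1}\le a_i$ edges in total.
Its ratio will be $C_i$, where
\[
 C_h=2\qquad\text{and}\qquad C_i=2\,(76\,C_{i+1}^2)^k\quad\text{for }i<h .
\]

We construct the oracles by downward induction on $i$.
Fix an oracle of depth $i$ with threshold~$\theta$.
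Its answers at level $j$ will contain only $\rho_j$-occurrences.
Here $\rho_0=\theta+1$, and $\rho_j=76C_{i+1}^2\rho_{j-1}$ if $i<h$, while $\rho_j=\rho_0$ if $i=h$.
In both cases $\rho_k\le C_i\theta$.

If $i<h$, then each level $j\in\{1,\dots,k\}$ has its own \emph{dictionary}, a growing set of curves called \emph{words}.
Each such level also owns two oracles of depth $i+1$, the \emph{locator} and the \emph{tracer}.
Their patterns are the texts of our oracle, and their texts are derived from the words.

\begin{definition}[Cover]
A \emph{cover} of a block $Y$ of level $j$ is a sequence $U_1,\dots,U_z$ of $z=O(\beta)$ \emph{pieces}, each a line segment or a subcurve of a word, with the following property.
The block $Y$ can be cut into consecutive subcurves $Y_1,\dots,Y_z$ with $d_F(Y_l,U_l)\le6C_{i+1}\rho_{j-1}$ for all $l$.
\end{definition}

The pieces need not connect, and the algorithm does not need to know where $Y$ is cut.
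We use the next two lemmas as black boxes and prove them in Sections~\ref{sec:covers} and~\ref{sec:trace}.

\begin{lemma}\label{lem:cover}
Suppose that distinct pattern blocks of level $j$ are presented one at a time, each with a $\rho_{j-1}$-occurrence in each of $8D_i^2$ different windows of level $j$.
We can compute a cover of each block when it is presented, while the dictionary keeps at most $a_{i+2}$ edges.
In total this takes $\tO(\beta a_iD_i^2)$ time, plus locator queries of total weight $O(a_iD_i)$.
\end{lemma}

\begin{lemma}\label{lem:trace}
After $\tO(|W|)$ preprocessing time per word $W$, we can answer a query $(Y,J)$ of level $j$ from a cover of $Y$.
The answer is complete and contains only $\rho_j$-occurrences.
This takes $\tO(\beta^2|Y|)$ time, plus tracer queries of total weight $O(\beta^2|Y|)$.
\end{lemma}

The oracle answers a query $(Y,J)$ of level $j$ by the first of the following rules that applies.
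\begin{enumerate}
\item If $j=0$, find all $(\theta+1)$-occurrences of $Y$ in $J$ in constant time, and summarize them.
\item If $Y$ has a cover, use Lemma~\ref{lem:trace}.
\item If the same query was asked before, return the stored answer.
\item Otherwise \emph{sweep} $(Y,J)$ as described below, and store and return the result.
If the result is not empty, call $J$ a \emph{hit} of $Y$ and record one pair from the result.
If $i<h$ and $Y$ now has $8D_i^2$ hits, compute a cover of $Y$ with Lemma~\ref{lem:cover}.
\end{enumerate}

\mypar{Sweeps.}
Let $Y_1,\dots,Y_\beta$ be the children of $Y$.
Let $S_0$ be the set of ports in $J$ within distance $\theta+1$ of the first point of $Y$.
The sweep has $\beta$ \emph{rows}.
In row $r$ we query our own oracle with $(Y_r,J')$, for every level-$(j-1)$ window $J'$ that is the window of a port in $S_{r-1}$.
There are at most $8\beta+1\le9\beta$ such windows.
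We let $S_r$ be the set of ports $t\in J$ for which one of the answers contains a pair $(s,t)$ with $s\in S_{r-1}$.
The graphs of the answers join into a layered graph with entrances $S_0$ and exits $S_\beta$, to which we apply Lemma~\ref{lem:summary}.
Apart from its queries, a sweep takes $\tO(\beta|Y|)$ time.

\begin{lemma}\label{lem:correct}
Answers at level $j$ are complete and contain only $\rho_j$-occurrences.
Hence an oracle of depth $i$ has ratio $C_i$.
\end{lemma}
\begin{proof}
We use induction on $j$.
The case $j=0$ follows from~\eqref{eq:round}.
Consider a sweep at level $j\ge1$.
A path from an entrance to an exit concatenates $\rho_{j-1}$-occurrences of the children, so the result contains only $\rho_{j-1}$-occurrences of $Y$.
In particular, the recorded pairs meet the requirement of Lemma~\ref{lem:cover}, and rule~2 is correct by Lemma~\ref{lem:trace}.

For completeness of the sweep, take a slow $\theta$-matching of $Y$ with $X[s,t]$, where $[s,t]\subseteq J$.
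Cut it at the ends of the children, at parameters $s=s_0\le\dots\le s_\beta=t$ of $X$.
We have $s_0^-\in S_0$.
If $s_{r-1}^-\in S_{r-1}$, then row $r$ queries the window of $s_{r-1}$.
This window contains $[s_{r-1},s_r]$, so the answer contains $(s_{r-1}^-,s_r^-)$.
Thus entrance $s^-$ reaches exit $t^-$.
Stored answers remain valid, because curves are never modified.
\end{proof}

\subsection{Achieving near-linear running time}

Covers limit the number of sweeps with a non-empty result.
We now show that this limits the number of all sweeps.
The \emph{weight} of a sweep is that of its query.
A query is \emph{external} if it does not come from a sweep of the same oracle.

\begin{lemma}\label{lem:sweeps}
If the external queries to an oracle have total weight $\Lambda$, then its sweeps have total weight $O(\Lambda+\beta^6N)$.
\end{lemma}
\begin{proof}
No query is swept twice.
At depth $h$, level $j$ has at most $a_h/\beta^j$ pattern blocks and at most $2a_{h+1}$ windows, so its sweeps have total weight at most $2N$ by~\eqref{eq:param}.

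Now let $i<h$, and let $E_j$ be the total weight of the sweeps at level $j$, with $E_{k+1}=0$.
Fix $j\ge1$ and let $L=\beta^j$.
External queries contribute at most $\Lambda$ to $E_j$.
Every other sweep at level $j$ is started by a row of a sweep at level $j+1$, whose block has no cover when the row begins.
Call a row \emph{open} if its block still has no cover when the row ends.
We distinguish three kinds of rows that start sweeps.

First, the row may not be open.
Then its block receives a cover during the row, which happens once per block.
There are at most $a_i/L$ blocks, so these rows contribute at most $9\beta a_i$.

Second, the row may be the first open row of its sweep.
It starts at most $9\beta$ sweeps of weight $L$, and belongs to a sweep of weight $\beta L$.
These rows contribute at most $9E_{j+1}$.

Third, it may be an open row $r$ that comes after an open row $r'$ of the same sweep.
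All answers in row $r'$ are results of sweeps, so every port in $S_{r'}$ lies in a hit of $Y_{r'}$.
Each row advances a port by at most $8L$.
Hence every port in $S_{r-1}$ lies in, or at most $8\beta L$ after, a hit of a sibling of $Y_r$.
Over the entire run, the siblings have at most $8\beta D_i^2$ hits.
So only $O(\beta^2D_i^2)$ windows can ever be swept with $Y_r$ in this way, and these rows contribute $O(\beta^2D_i^2a_i)$.

By~\eqref{eq:param} we obtain $E_j\le\Lambda+9E_{j+1}+O(\beta^6N)$.
The lemma follows, as $k$ is constant.
\end{proof}

\begin{theorem}\label{thm:decision}
Fix $\eps\in(0,\frac12]$.
There is a constant $C=\exp(\exp(O(\log^2\frac1\eps)))$ and a deterministic algorithm that, given $P$, $Q$ and $\delta>0$, correctly reports either $d_F(P,Q)\le C\delta$ or $d_F(P,Q)>\delta$ in $O(n\log n+m^{1+\eps})$ time.
It reports the former whenever $d_F(P,Q)\le\delta$.
\end{theorem}
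\begin{proof}
Scale the curves so that $\delta=1$.
Choose $k=O(\frac1\eps\log\frac1\eps)$ such that $3h+10\le\eps k$, which is possible by~\eqref{eq:param}.
Let $\beta=\max\{9,\lceil(2m+5)^{1/k}\rceil\}$, so that $2m+5\le N=O(m)$.

Apply Lemma~\ref{lem:simplify} to $Q$ with $\rho=1$.
If $d_F(P,Q)\le1$, then $P$ has a slow matching with $Q^*$, so $|Q^*|\le2m+5$.
If $Q^*$ has more edges, we report $d_F(P,Q)>1$.
Otherwise we pad $P$ to $N$ edges by repeating its last vertex.
We create an oracle of depth $0$ and threshold $5$ with pattern $P$ and text $Q^*$, and query it with $P$ and the level-$k$ window of $0$.
If $d_F(P,Q)\le1$, the answer contains $(0,|Q^*|)$, by Lemma~\ref{lem:simplify}(b) and completeness.
If the answer contains this pair, then $d_F(P,Q)\le5C_0+4=:C$.
Since $\log_2C_i\le10k\log_2C_{i+1}$, we have $\log_2C_0\le(10k)^h=\exp(O(\log^2\frac1\eps))$.

It remains to bound the time.
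Consider an oracle whose external queries have total weight $\Lambda$.
A sweep asks queries whose total weight is at most $9\beta$ times its own.
By Lemma~\ref{lem:sweeps}, all queries to the oracle therefore have total weight $O(\beta(\Lambda+\beta^6N))$.
By Lemmas~\ref{lem:cover} and~\ref{lem:trace}, the oracle itself spends $\tO(\beta^3(\Lambda+\beta^6N))$ time, and it asks its locators and tracers queries of total weight $O(\beta^3(\Lambda+\beta^6N))$.
There are at most $(2k)^i=O(1)$ oracles of depth $i$.
By induction, their external queries have total weight $O(\beta^{3i+6}N)$.
All oracles together take $\tO(\beta^{3h+9}N)=O(m^{1+\eps})$ time.
\end{proof}

We turn the decision algorithm into an approximation algorithm by a search that starts from a coarse estimate.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,\frac12]$ and $d$.
Let $P$ and $Q$ be curves in $\R^d$ with $m\le n$ vertices.
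We can deterministically compute an $\exp(\exp(O(\log^2\frac1\eps)))$-approximation to $d_F(P,Q)$ in $O(n\log^2n+m^{1+\eps})$ time.
\end{theorem}
\begin{proof}
The algorithm of Colombe and Fox~\cite{CF} with $\alpha=n$ computes, in $O(n\log n)$ time, a value $\Delta$ with $d_F(P,Q)\le\Delta\le O(n)\cdot d_F(P,Q)$.
If $\Delta=0$, we are done.
Otherwise we apply Theorem~\ref{thm:decision}, with $\eps/2$ in place of $\eps$, to $\delta=\Delta,\Delta/2,\Delta/4,\dots$ until it first reports $d_F(P,Q)>\delta$.
This happens after $O(\log n)$ calls, and not in the first call.
Then $\delta<d_F(P,Q)\le2C\delta$, and we return $2C\delta$.
The total time is $O(n\log^2n+m^{1+\eps/2}\log n)$.
The second term is $O(n\log n)$ if $m\le\sqrt n$, and $O(m^{1+\eps})$ otherwise.
\end{proof}

\section{Constructing covers from a small dictionary}\label{sec:covers}

In this section we prove Lemma~\ref{lem:cover}.
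We write $L=\beta^j$, $D=D_i$, $C'=C_{i+1}$ and $\rho=\rho_{j-1}$, and we give the locator threshold $5\rho$.

Any occurrence of a block $Y$ could serve as its cover, but storing one occurrence per block would not save space.
Different blocks must share words, even though their occurrences have different endpoints.
We achieve this by decomposing the occurrences and sharing their larger blocks.

Call a block of a text \emph{small} if it has fewer than $L/D$ edges, and \emph{large} otherwise.
Over time, some large blocks become \emph{claimed}.
A claimed block $Z$ stores a \emph{representative}, which is a subcurve of a word within \f distance $5C'\rho$ of $Z$.
Claims are kept separately for each level $j$, and initially there are none.

When a block $Y$ is presented, we decompose its $8D^2$ occurrences.
A window has fewer than $\beta L$ edges, so all blocks in these decompositions have at most $L$ edges.
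We then take two steps.
\begin{enumerate}
\item If every one of the decompositions contains an unclaimed large block, then $Y$ becomes a \emph{center}.
We apply Lemma~\ref{lem:simplify} to $Y$ with parameter $\rho$.
The resulting curve $W$ is added to the dictionary and to the texts of the locator.
We claim every unclaimed large block $Z$ in the decompositions.
To this end, we query the locator with $Z$ and every window of $W$ at the level of $Z$.
We take any pair $(u,v)$ from the answers, and make $W[u,v]$ the representative of $Z$.
\item Now at least one of the decompositions has only claimed large blocks.
We form the cover from such a decomposition.
Its stubs are kept as line segments, its small blocks are added to the dictionary as new words, and its large blocks are replaced by their representatives.
\end{enumerate}

\begin{lemma}\label{lem:valid}
Step~1 finds a representative for every block that it claims, and step~2 produces a cover of $Y$.
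\end{lemma}
\begin{proof}
A block $Z$ claimed in step~1 is part of a $\rho$-occurrence of $Y$.
It is therefore within distance $\rho$ of a subcurve of $Y$.
By Lemma~\ref{lem:simplify}(b), $Z$ has a slow $5\rho$-matching with a subcurve of $W$, and this subcurve lies in one of the queried windows.
As the locator is complete, some answer is not empty.
As it is sound, $d_F(Z,W[u,v])\le5C'\rho$.

In step~2, cut a $\rho$-matching between $Y$ and the chosen occurrence along the decomposition.
Each part of $Y$ is within distance $\rho+5C'\rho\le6C'\rho$ of the corresponding piece.
There are $O(\beta)$ pieces by Observation~\ref{obs:decomp}.
\end{proof}

\begin{lemma}\label{lem:size}
At most $2a_iD/L$ blocks are claimed, and the dictionary has at most $4a_i/D$ edges.
\end{lemma}
\begin{proof}
The texts have at most $a_i/\ell$ blocks with $\ell$ edges.
Summing over the powers $\ell\ge L/D$ of $\beta$ gives at most $2a_iD/L$ large blocks.
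A block lies in at most $8$ windows of level $j$, so every center claims at least $D^2$ new blocks.
Hence there are at most $2a_i/(DL)$ centers, and their words have at most $2a_i/D$ edges in total.

Since $L/D$ is a power of $\beta$, a small block $Z$ satisfies $\beta|Z|\le L/D$.
By Observation~\ref{obs:decomp}, the small blocks of one decomposition have at most $2L/D$ edges in total.
At most $a_i/L$ blocks are presented, so step~2 adds at most $2a_i/D$ edges.
\end{proof}

By~\eqref{eq:param}, the dictionary has at most $a_{i+2}$ edges, and so do the texts of the locator.
The locator queries for one claimed block $Z$ have total weight at most $|W|+|Z|\le2L$, which sums to $O(a_iD)$.
The remaining work per presented block is $\tO(\beta D^2+L)$, plus time linear in the size of the answers.
This proves Lemma~\ref{lem:cover}.

\section{Answering queries from a cover}\label{sec:trace}

In this section we prove Lemma~\ref{lem:trace}.
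We keep the notation $L$, $C'$ and $\rho$ of Section~\ref{sec:covers}, and set $\sigma=7C'\rho$.
The tracer has threshold $5\sigma$.
Whenever a word $W$ enters the dictionary, we apply Lemma~\ref{lem:simplify} to it with parameter $\sigma$, and add $W^*$ to the texts of the tracer.
These texts have at most $a_{i+2}$ edges in total, as required for depth $i+1$.

We first treat a single piece.
Here the roles of the curves are exchanged: the text is cut into blocks, and these are matched into the word.

\begin{lemma}\label{lem:piece}
Let $U$ be a piece and let $J$ be a level-$j$ window of a text $X$.
In $\tO(\beta L)$ time, plus tracer queries of total weight $O(\beta L)$, we can construct a graph whose entrances and exits are labeled by ports in $J$, such that:
\begin{enumerate}
\item[(a)] if $(s,t)$ is a $\sigma$-occurrence of $U$ in $J$, then entrance $s$ reaches exit $t$, and
\item[(b)] if entrance $s$ reaches exit $t$, then $(s,t)$ is a $10C'\sigma$-occurrence of $U$.
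\end{enumerate}
\end{lemma}
\begin{proof}
If $U$ is a subcurve of a word $W$, let $W^*[u,v]$ be its image under the map $\phi$ of Lemma~\ref{lem:simplify}.
If $U$ is a line segment from a stub, let $W^*=U$ be a curve with one edge, and let $u=0$ and $v=1$.
In both cases $d_F(U,W^*[u,v])\le4\sigma$.

Apart from the inner nodes of summary graphs, the nodes are pairs $(x,w)$ of a port $x\in J$ and a port $w$ of $W^*$.
We create only the nodes that we use.
Entrance $s$ is the node $(s,u^-)$, for each port $s\in J$ within distance $\sigma$ of the first point of $U$.
Exit $t$ is the node $(t,v^-)$, for each port $t\in J$ within distance $\sigma$ of the last point of $U$.
Call a port in $J$ \emph{special} if it is a vertex or labels an entrance or exit.
We add two kinds of connections.
\begin{itemize}
\item Let $x\le x'$ be special ports on a common edge.
Let $w\le w'$ be ports of $W^*$ that both lie in $[u-8,u+8]$ or both lie in $[v-8,v+8]$.
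If $d_F(X[x,x'],W^*[w,w'])\le5\sigma+1$, we add a \emph{short arc} from $(x,w)$ to $(x',w')$.
There are $O(1)$ candidates per edge of $J$.
\item If $U$ is a subcurve of a word, we consider every block $Z=X[x,x']$ contained in $J$.
We query the tracer with $Z$ and the window of $w$ at the level of $Z$, for all parameters $w$ of $W^*$ with $|w-u|\le7\beta|Z|$ or $|w-v|\le7\beta|Z|$.
This amounts to $O(\beta)$ windows.
For each answer we add its graph, leading from the nodes $(x,\cdot)$ to the nodes $(x',\cdot)$.
\end{itemize}
The blocks of each level in $J$ have at most $8L$ edges in total, which gives the stated bounds.

For (a), suppose first that $U$ is a subcurve of a word.
By Lemma~\ref{lem:simplify}(b), $X[s,t]$ has a slow $5\sigma$-matching with $W^*[u,v]$.
Cut it along the decomposition of $X[s,t]$.
Consider a part that runs from $(x,w)$ to $(x',w')$.
We claim that $(x,w^-)$ reaches $(x',w'^-)$.
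If the part belongs to a stub, then $[w,w']$ lies in $[u,u+7]$ or in $[v-7,v]$, as the matching is slow.
By~\eqref{eq:round}, the short arc is present.
If the part belongs to a block $Z$, then by Observation~\ref{obs:decomp} and slowness, $w$ differs from $u$ or from $v$ by at most $2\beta|Z|+5\le7\beta|Z|$.
So the window of $w$ was queried with $Z$.
It contains $[w,w']$, and the answer contains $(w^-,w'^-)$.
This proves the claim, and with it (a).
If $U$ comes from a stub, we cut a $\sigma$-matching at all vertices of $X$ instead.
Every part then yields a short arc, because $W^*$ has only one edge.

For (b), a short arc or a passage through a summary graph from $(x,w)$ to $(x',w')$ certifies $d_F(X[x,x'],W^*[w,w'])\le5C'\sigma$, as $C'\ge2$.
By concatenation, $d_F(X[s,t],W^*[u^-,v^-])\le5C'\sigma$.
This also holds for an empty path, since $\|X(s)-W^*(u^-)\|\le5\sigma+1$.
By~\eqref{eq:round}, we obtain $d_F(X[s,t],U)\le5C'\sigma+1+4\sigma\le10C'\sigma$.
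\end{proof}

Now let $U_1,\dots,U_z$ be a cover of $Y$, with corresponding subcurves $Y_1,\dots,Y_z$.
We build the graph of Lemma~\ref{lem:piece} for every piece.
We connect each exit of the $l$-th graph to the entrance of the next graph that has the same label, if there is one.
We then apply Lemma~\ref{lem:summary} with the entrances of the first graph and the exits of the last.

Suppose that $[s,t]\subseteq J$ and $d_F(Y,X[s,t])\le\theta$.
Cut a $\theta$-matching at the ends of the $Y_l$, at parameters $s=s_0\le\dots\le s_z=t$ of $X$.
By~\eqref{eq:round}, and since $\theta+1\le\rho$,
\[
 d_F(U_l,X[s_{l-1}^-,s_l^-])\le6C'\rho+\theta+1\le\sigma .
\]
Hence entrance $s^-$ reaches exit $t^-$, and the answer is complete.
Conversely, a path from entrance $s$ to exit $t$ cuts $X[s,t]$ into $z$ parts, of which the $l$-th is within distance
$10C'\sigma+6C'\rho\le76C'^2\rho=\rho_j$
of $Y_l$.
So the answer contains only $\rho_j$-occurrences.
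As $z=O(\beta)$, this proves Lemma~\ref{lem:trace}.

\section{Sequences in metric spaces}\label{sec:metric}

In this section $P$ and $Q$ are sequences of points in a metric space, in which a distance can be evaluated in constant time.
A matching is now a lattice path with steps $(1,0)$, $(0,1)$ and $(1,1)$, and the least cost of a matching is the \emph{discrete \f distance}.

\subsection{The algorithm for sequences}

\begin{theorem}\label{thm:discrete}
Theorem~\ref{thm:decision} holds for the discrete \f distance in any metric space, with running time $O(n+m^{1+\eps})$.
\end{theorem}
\begin{proof}
We restrict all parameters to integers, so that the ports are the vertices and $s^-=s$.
A stub is a single point, which we regard as a sequence of two equal points.
The triangle inequality holds, and matchings can be cut and concatenated at shared vertices.
Lemma~\ref{lem:summary} remains valid, because the steps form a plane graph and so crossing matchings share a lattice point.
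Tests on sequences of constant length take constant time.

Only Lemma~\ref{lem:simplify} needs a new proof.
Let $w_{l+1}$ be the first index after $w_l$ whose point is at distance more than $2\rho$ from $W(w_l)$, or $|W|$ if there is none.
Let $\phi(w)$ be the largest $l$ with $w_l\le w$.
This takes linear time and gives (a).
Two consecutive points $W(w_l)$ and $W(w_{l+1})$, other than the last two, cannot be matched to the same vertex of $Y$ by a $\rho$-matching.
Hence $x'-x\le y'-y+2$ along the image of such a matching under $\phi$, which gives (b).
\end{proof}

\subsection{A lower bound}

We construct instances with $M$ candidate matchings, each of which may be blocked at one hidden place.
The triangle inequality should not reveal where that place is.
As in girth-based lower bounds for distance oracles~\cite{TZ}, we therefore avoid short cycles.
Shifts of the index commute and create such cycles, so we use M\"obius maps.

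\begin{lemma}\label{lem:maps}
Let $c\ge1$ and $M\ge2$ be integers, let $H=(3M^2)^{2c}$ and $\xi=1/(8H)$, and let $n\ge400c\,\xi^{-18c-1}$.
There are M\"obius maps $g_1,\dots,g_M$ such that every non-empty reduced word $g$ of length at most $2c$ in these maps and their inverses satisfies:
\begin{enumerate}
\item[(a)] on $[-n,2n]$, the map $g$ is increasing and $(1+\xi)$-Lipschitz, and $|g(x)-x|\le\xi n$, and
\item[(b)] on $[0,n]$, we have $|g(x)-x|\ge100c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a variable $\tau$, let
\[
 A=\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad
 B=\begin{pmatrix}1&0\\\tau&1\end{pmatrix},\qquad
 G_r=A^rBA^{-r}=I+\tau\begin{pmatrix}r\tau&-r^2\tau^2\\1&-r\tau\end{pmatrix}.
\]
By Sanov's theorem~\cite{Sanov}, $A$ and $B$ freely generate a free group when $\tau=2$.
Then so do $G_1,\dots,G_M$, and this group does not contain $-I$.
Hence a non-empty reduced word of length at most $2c$ in the $G_r^{\pm1}$ is a non-scalar matrix $\bigl(\begin{smallmatrix}e_1&e_2\\e_3&e_4\end{smallmatrix}\bigr)$ of integer polynomials in $\tau$.
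It has determinant $1$ and equals $I$ at $\tau=0$.
Its entries have degree at most $6c$, and the absolute values of the coefficients in each row sum to at most $H$.

The corresponding map $g$ satisfies
\[
 g(x)-x=\frac{p(x,\tau)}{e_3x+e_4},\qquad g'(x)=\frac1{(e_3x+e_4)^2},\qquad\text{where } p=e_1x+e_2-e_3x^2-e_4x .
\]
The polynomial $p$ is non-zero and divisible by $\tau$, and its absolute coefficients sum to at most $2H$.
Set $\tau=\xi^3$.
For $x\in[0,3\xi]$ we have $|e_3x+e_4-1|\le\tau H=\xi^2/8$.
Hence $0<g'(x)\le1+\xi$ and $|g(x)-x|\le\xi^2$.

Now let $x\in[\xi,2\xi]$.
Among the monomials of $p$ of least degree in $\tau$, take the one of least degree in $x$.
Ignoring coefficients, its value is at least $\xi^{18c+2}$, and every other monomial is at most $2\xi$ times as large.
Since $2H\cdot2\xi=\frac12$, we get $|p|\ge\frac12\xi^{18c+2}$ and $|g(x)-x|\ge\frac14\xi^{18c+2}$.
The lemma follows by conjugating all maps with the affine map that sends $[\xi,2\xi]$ to $[0,n]$.
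\end{proof}

\begin{theorem}\label{thm:lower}
Fix an integer $c\ge1$.
Consider a randomized algorithm that, given two sequences of $n+1$ points in a metric space, distinguishes with probability at least $2/3$ whether their discrete \f distance is at most $1$ or greater than $c$.
It evaluates $\Omega(n^{1+1/(76c^2)})$ distances in the worst case.
\end{theorem}
\begin{proof}
Let $n$ be large, and let $M$ be the largest integer allowed by Lemma~\ref{lem:maps}.
Then $M=\Omega(n^{1/(76c^2)})$.
We build a graph on the points $p_0,\dots,p_n$ of $P$, the points $q_0,\dots,q_n$ of $Q$, and an \emph{apex}.
It has three kinds of edges.
\begin{itemize}
\item A \emph{step} of length $1$ joins any two points of the same sequence whose indices differ by at most $10$.
\item A \emph{rung} of length $1$ with \emph{label} $r$ joins $p_x$ and $q_y$ if $|g_r(x)-y|\le2$.
\item An edge of length $\frac12$ joins the apex to every point with index at most $n/8$ or at least $7n/8$.
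\end{itemize}
Choose $S=\Theta(n/c)$ disjoint \emph{slots} of $20c+1$ consecutive indices in $[n/4,3n/4]$.
A \emph{hole} of label $r$ in a slot deletes all rungs of label $r$ whose endpoint in $P$ has its index in the slot.
Given a set of holes, the metric is the shortest-path distance, truncated at $c+1$.

\mypar{Short walks.}
Call a walk \emph{short} if it has length at most $c$ and avoids the apex.
Its \emph{word} is the composition of $g_r$ for each rung of label $r$ taken from $P$ to $Q$, and $g_r^{-1}$ for each one taken from $Q$ to $P$.
Each edge deviates from its map by at most $10$, where a step has the identity map.
By Lemma~\ref{lem:maps}(a), a short walk from index $x$ to index $y$ with word $g$ thus has $|g(x)-y|\le20c$.
In particular $|x-y|\le n/16$.
So a walk of length at most $c$ through the apex visits no index in $[n/4,3n/4]$ and is not affected by holes.

If a short walk is a shortest path, then its word is reduced.
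Indeed, two rungs of equal label with $e$ steps between them change the index by at most $(1+\xi)(10e+4)\le10(e+1)$, so they and these steps could be replaced by $e+1$ steps.

Next, take two short walks with reduced words $g$ and $\bar g$, whose first indices differ by at most $1$ and whose last indices differ by at most $1$.
If $x$ is the first index of one of them, then $|g(x)-\bar g(x)|\le40c+3$.
Hence $|\bar g^{-1}g(x)-x|\le80c+6<100c$.
By Lemma~\ref{lem:maps}(b), the two words are equal.

\mypar{The \f distance.}
Suppose that some label $r$ has no hole.
We match index $x$ of $P$ near $g_r(x)$ for $x\in[n/16,15n/16]$, using only pairs joined by a rung of label $r$.
Before and after this range, we only need to match pairs that are both adjacent to the apex.
So the distance is at most $1$.

Suppose instead that every label has a hole, and that there is a $c$-matching.
Every matched pair $(p_x,q_y)$ with $x\in[n/4,3n/4]$ is joined by a shortest path that is a short walk.
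Consecutive pairs have the same reduced word, so all these pairs do.
The word is not empty, as the walks lead from $P$ to $Q$.
Let $r$ be the label of its first rung, and let $x$ be the middle index of the hole of label $r$.
The walk from $p_x$ takes its first rung at an index within $10c$ of $x$, but that rung was deleted.
So the distance is greater than $c$.

\mypar{Counting evaluations.}
A \emph{probe} asks whether a given label has a hole in a given slot.
In the graph without holes, all short walks with reduced words between two given points have the same word.
The $l$-th rung of any such walk therefore has a fixed label, and its endpoint in $P$ is within $20c$ of a fixed position.
Hence $3c$ probes determine the distance between the two points, and we may assume that the algorithm makes only probes.

Suppose that it makes at most $MS/100$ probes.
Give every label a hole in an independent, uniformly random slot.
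Form a second instance by removing the hole of a uniformly random label $r$.
With the same random bits, the runs on both instances agree unless the first run probes the hole of $r$.
This run is independent of $r$, so it makes more than $S/10$ probes with label $r$ with probability at most $\frac1{10}$.
Its first $S/10$ probes with label $r$ find the hole with probability at most $\frac1{10}$.
The outputs thus differ with probability at most $\frac15$.
For a correct algorithm they differ with probability at least $\frac13$.
Hence the algorithm evaluates more than $MS/(300c)=\Omega(n^{1+1/(76c^2)})$ distances.
\end{proof}

\end{document}
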